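\documentclass[]{amsart}

\def\bc{\mathbb{C}}
\def\bn{\mathbb{N}}
\def\h{\mathcal{H}}
\def\k{\mathcal{K}}
\def\l{\mathcal{L}}
\def\g{\mathcal{G}}
\DeclareMathOperator{\B}{\rm B}
\newcommand{\du}[1]{#1^{\sharp}}
\newcommand{\bdu}[1]{#1^{\sharp\sharp}}
\newcommand{\nor}[1]{#1_{\rm n}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\opn}[1]{\Vert#1\Vert_{\rm op}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\pro}{\stackrel{\gamma}{\otimes}}
\newcommand{\npro}{\stackrel{\nu}{\otimes}}
\newcommand{\RM}[2]{{_{#1}{\rm RM}_{#2}}}
\newcommand{\NRM}[2]{{_{#1}{\rm NRM}_{#2}}}
\newcommand{\blh}{\B(\l,\h)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
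\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Projective tensor products of operator modules]{On normality of
projective tensor products of operator modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For quasicentral normal bimodules, all representable tensor norms over a von
Neumann algebra $B$ between the injective and the projective one are shown to
be normal precisely when all tracial states on $B$ are normal. For arbitrary
normal modules, normal functionals compute the projective norm up to an optimal
constant, which is $1$, $2$ or $\infty$. Magajna's series formula for the
normal projective norm is extended to quasicentral bimodules over arbitrary von
Neumann algebras. The algebras over which it holds for all normal bimodules are
determined, which answers his question about non-central bimodules.
\end{abstract}

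\maketitle

\section{Introduction}

Let $A$, $B$ and $C$ be nonzero von Neumann algebras. Up to isometry, the
{\em representable} $A,B$-bimodules (\cite{AP}, \cite{Po}) are the closed
subbimodules of the spaces $\B(\k,\h)$, where $\h$ and $\k$ are Hilbert modules
(Hilbert spaces with unital $*$-representations) over $A$ and $B$. Those that
can be realized with normal $\h$ and $\k$ are called {\em normal}. As in
\cite{M2}, the two classes are denoted by $\RM{A}{B}$ and $\NRM{A}{B}$. For
$X\in\RM{A}{B}$ and $Y\in\RM{B}{C}$ the {\em projective seminorm} on
$X\otimes_BY$ is
\begin{equation}\label{gamma}
\gamma(w)=\inf\Big\{\norm{\sum_{j=1}^n a_ja_j^*}^{1/2}
\norm{\sum_{j=1}^n c_j^*c_j}^{1/2}:\ w=\sum_{j=1}^n a_jx_j\otimes_By_jc_j\Big\},
\end{equation}
where $a_j\in A$, $c_j\in C$ and $\norm{x_j},\norm{y_j}\leq1$. The Hausdorff
completion ${_AX\pro_BY_C}$ is representable \cite{AP}. The {\em injective
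seminorm} $\Lambda\leq\gamma$ of \cite{AP} is independent of $A$ and $C$
\cite[Proposition 2.2]{M2} and is given by
\begin{equation}\label{lambda}
\Lambda(\sum_{j=1}^nx_j\otimes_By_j)=
\sup|\sum_{j=1}^n\inner{\psi(y_j)}{\phi(x_j)^*}|.
\end{equation}
Here $\k$ runs over cyclic Hilbert $B$-modules, $\k^*$ is the conjugate right
module, and $\phi:X\to\k^*$, $\psi:Y\to\k$ are contractive $B$-module maps.

\begin{remark}\label{mag}
We shall use the following theorem of Magajna \cite[Theorem 2.4 and Corollary
2.5]{M2}. If $X$ and $Y$ are normal, then it suffices to take normal modules
$\k$ in (\ref{lambda}), and the completion of $X\otimes_BY$ with respect to
$\Lambda$ is a normal $A,C$-bimodule.
\end{remark}

This theorem covers the projective norm if $B$ is properly infinite, for then
$\gamma=\Lambda$ by a result of Anantharaman-Delaroche and Pop \cite{AP} (see
also \cite{W}). On the other hand, ${_AX\pro_BY_C}$ can fail to be normal even
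if $A=B=C$ is Abelian and the bimodules are {\em central}, that is, $cx=xc$ for
all $c$ and $x$ \cite[Example 3.7]{M2}. One therefore passes to its normal part
$X\npro_BY$, with the norm $\nu$. For central bimodules over Abelian algebras
Magajna \cite[Theorem 4.8]{M2} proved a formula which can be written as
\begin{equation}\label{series}
\nu(w)=\inf\Big\{\norm{\sum_j a_ja_j^*}^{1/2}\norm{\sum_j c_j^*c_j}^{1/2}:\
w=\sum_j a_j(x_j\otimes_By_j)c_j\Big\}.
\end{equation}
The elements are as in (\ref{gamma}), but the sums may be infinite and converge
only weak* in a normal representation of $X\npro_BY$. He left open whether such
a formula exists for non-central bimodules. The purpose of this article is to
find out how far these two theorems extend.

In Section 2 we introduce {\em quasicentral} bimodules. They include all
bimodules generated by central or by normalizing elements, over any von Neumann
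algebra. For this class we show that the normality theorem extends from
$\Lambda$ to every representable norm between $\Lambda$ and $\gamma$ if and
only if all tracial states on $B$ are normal. In particular it extends for all
factors.

In Section 3 we prove the projective counterpart of the first assertion of
Remark \ref{mag}, with no restriction on the normal modules. The least
constant $\kappa(B)$ up to which normal functionals compute the projective norm
turns out to be $1$, $2$ or $\infty$, and we identify the algebras in each
case. For example, $\kappa(B)=2$ for every factor of type ${\rm II}_1$.

In Section 4 we show that (\ref{series}) holds for all normal bimodules if and
only if $B$ is properly infinite or $A$ and $C$ are finite dimensional. So for
general non-central bimodules the formula is false over every infinite
dimensional Abelian algebra. We then prove it for all quasicentral bimodules
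over arbitrary $A$, $B$ and $C$, which contains \cite[Theorem 4.8]{M2}.
Finally, over algebras with separable preduals, quasicentrality is shown to be
necessary for a series formula to survive equivalent renormings.

For standard facts about von Neumann algebras and operator spaces we refer to
\cite{T} and \cite{ER}. Results of \cite{M2} are numbered as in the arXiv
version.

\section{Normality of tensor products of quasicentral bimodules}

{\em Throughout, $\du{Z}$ is the dual of a Banach space $Z$, and
$P_A\in\bdu{A}$ is the central projection that supports the normal functionals
on $A$. We abbreviate $P=P_A$ and $Q=P_C$.}

A singular positive functional annihilates an increasing net of projections
with supremum $1$ \cite[III.3.8]{T}, and every infinite dimensional von Neumann
algebra has singular states. An algebra that is not properly infinite has a
normal tracial state. Since tracial states factor through the center valued
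trace of the finite part, $B$ has a non-normal tracial state if and only if it
has a singular one, if and only if the center of its finite part is infinite
dimensional.

Let $Z\subseteq\blh$ be a representable $A,C$-bimodule. We compute products in
the bidual of the C$^*$-algebra $\B(\h\oplus\l)$. This makes $\bdu{Z}$ an
$\bdu{A},\bdu{C}$-bimodule with separately weak* continuous actions, which are
respected by second adjoints of bounded bimodule maps. A functional
$F\in\du{Z}$ is {\em left normal} if $a\mapsto F(az)$ is normal for each
$z\in Z$, or equivalently if $F=F(P\,\cdot)$. {\em Right normal} functionals
are defined similarly, and {\em binormal} ones have both properties. The map
$F\mapsto F(P\cdot Q)$ is a contractive projection onto the binormal
functionals.

The {\em normal part} $\nor{Z}$ is the Hausdorff completion of $Z$ for the
seminorm $\norm{PzQ}$, and $\iota:Z\to\nor{Z}$ denotes the canonical map. By
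\cite{M1} (see also \cite[Theorem 4.2]{M2}), $\nor{Z}$ is normal, and bimodule
maps from $Z$ into normal bimodules factor through $\iota$ with no increase of
norm. Thus $Z$ is normal if and only if $\iota$ is isometric. In a normal
bimodule $\norm{z}=\lim\norm{p_iz}=\lim\norm{zq_i}$ whenever the projections
$p_i$ and $q_i$ increase to $1$.

\begin{definition}
An element $z$ of $Z\in\RM{A}{C}$ is {\em quasicentral} if $P_Az=zP_C$ in
$\bdu{Z}$. The bimodule $Z$ is {\em quasicentral} if all its elements are.
\end{definition}

Quasicentral elements form a closed subbimodule and are preserved by bounded
bimodule maps.

\begin{example}\label{exqc}
(i) If $zc=\pi(c)z$ for all $c\in C$, where $\pi:C\to A$ is a $*$-isomorphism,
then $z$ is quasicentral because $\bdu{\pi}(Q)=P$. Hence central bimodules, the
$A$-bimodules $A\otimes_{\min}E$ for operator spaces $E$, reduced
C$^*$-crossed products of $A$ by discrete groups, and all their subbimodules
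are quasicentral.

(ii) Let $Z$ consist of the compact operators between two normal Hilbert
modules, and let $\xi\eta^*\in Z$ have rank one. For $F\in\du{Z}$ the
functional $\xi\mapsto F(\xi\eta^*)$ is given by a vector, so $F$ is left
normal, and likewise right normal. Thus $Pz=z=zQ$ for all $z\in Z$.
\end{example}

\begin{theorem}\label{tnormal}
The following conditions on $B$ are equivalent.

(i) Every tracial state on $B$ is normal.

(ii) For all $A$ and $C$ and all quasicentral $X\in\NRM{A}{B}$,
$Y\in\NRM{B}{C}$, every representable completion of $X\otimes_BY$ in a norm
between $\Lambda$ and $\gamma$ is normal.

(iii) ${_BX\pro_BY_B}$ is normal for all quasicentral $X,Y\in\NRM{B}{B}$.
\end{theorem}

The proof rests on three lemmas and a construction, all of which will be used
again later. A bilinear form $\theta$ on $X\times Y$ is {\em balanced} if
$\theta(xb,y)=\theta(x,by)$ for $b\in B$. We then regard it as a functional on
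$X\otimes_BY$. If it is bounded, we put $\theta_{x,y}(b)=\theta(xb,y)$ and
extend $\theta_{x,y}$ normally to $\bdu{B}$.

\begin{lemma}\label{ltensor}
Let $X$ and $Y$ be quasicentral and let $Z$ be a representable completion of
$X\otimes_BY$ in a seminorm dominated by $\gamma$. If $F\in\du{Z}$ and
$\theta(x,y)=F(x\otimes_By)$, then
$$F(P(x\otimes_By))=\theta_{x,y}(P_B)=F((x\otimes_By)Q).$$
In particular $Z$ is quasicentral.
\end{lemma}

\begin{proof}
Apply $\theta(\cdot,y)\in\du{X}$ to the identity $Px=xP_B$, and
$\theta(x,\cdot)\in\du{Y}$ to the identity $P_By=yQ$.
\end{proof}

The next lemma localizes the equality $\gamma=\Lambda$ of \cite{AP} to a
summand of $\bdu{B}$.

\begin{lemma}\label{linf}
Let $X$ and $Y$ be representable, and let $z\in\bdu{B}$ be a central projection
with $z\bdu{B}$ properly infinite. If $\theta$ is a contractive balanced form
such that $\theta_{x,y}(z)=\theta(x,y)$ for all $x,y$, then
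$|\theta(w)|\leq\Lambda(w)$ for all $w\in X\otimes_BY$.
\end{lemma}

\begin{proof}
Represent $X$ and $Y$ as modules of operators and let
$w=\sum_{j=1}^nx_j\otimes_By_j$. Choose $v_j\in z\bdu{B}$ with
$v_j^*v_k=\delta_{jk}z$. By Kaplansky's theorem the row $[v_1,\ldots,v_n]$ is
the strong limit of a net of contractive rows $[b_1,\ldots,b_n]$ over $B$.
Along this net
$$\theta(\sum_jx_jb_j^*,\sum_kb_ky_k)=\sum_{j,k}\theta_{x_j,y_k}(b_j^*b_k)
\longrightarrow\theta(w).$$
Hence $|\theta(w)|\leq\norm{\sum x_jx_j^*}^{1/2}\norm{\sum y_j^*y_j}^{1/2}$ for
all finite families. The usual separation argument for the Haagerup norm
\cite[Section 9.4]{ER} now gives states $f$ and $g$ with
$|\theta(x,y)|\leq f(xx^*)^{1/2}g(y^*y)^{1/2}$.

Let $\k_1$ and $\k_2$ be the Hilbert $B$-modules obtained by completing
$\{x^*:x\in X\}$ and $Y$ in the seminorms $f(xx^*)^{1/2}$ and $g(y^*y)^{1/2}$.
Then $\theta(x,y)=\inner{S[y]}{[x^*]}$ for a contraction $S:\k_2\to\k_1$, which
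is a module map since $\theta$ is balanced. Extend the action on $\k_1$
normally to $\bdu{B}$, and put $\eta_j=zS[y_j]$ and $\eta=\sum_jv_j\eta_j$.
Since $\eta_j=v_j^*\eta$, all $\eta_j$ lie in the cyclic module $\k=[B\eta]$.
With $E$ the projection onto $\k$, the maps $\phi(x)=(E[x^*])^*$ and
$\psi(y)=EzS[y]$ are admissible in (\ref{lambda}), and
$$\sum_j\inner{\psi(y_j)}{\phi(x_j)^*}=\sum_j\theta_{x_j,y_j}(z)=\theta(w).
\qedhere$$
\end{proof}

Our counterexamples use an elementary splitting of $\bc^N$ in the spirit of
Kashin's \cite{K}. The standard basis of $\bc^N$ is denoted by $(u_k)$.

\begin{lemma}\label{lsplit}
For each $0<\delta\leq1$ there exist $N\in\bn$ and real symmetric projections
$e_0,e_1,e_2\in{\rm M}_N(\bc)$ with sum $1$ and the following properties.

(i) The diagonal entries of $e_0$ are all equal to some $\alpha\geq1/4$.

(ii) If $\g$ is a Hilbert space, $F\in\g^N$, $\sum_k\norm{F_k}^2\leq1$ and
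$m\in\{1,2\}$, then there is $R\in{\rm M}_N(\bc)$ with $R=e_mR$,
$\norm{R}\leq3$ and $\max_k\norm{(F+RF)_k}\leq\delta$.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/3}$, let $r$ be the $2\times2$ matrix with all entries
$1/2$, and put $W=(1+(\omega-1)r)^{\otimes n}$, $N=2^n$. Then $W$ is unitary,
$W^3=1$, and the entries of $W$ have modulus at most $(\sqrt3/2)^n$. Its
spectral projections
$$e_m=\tfrac13(1+\omega^{-m}W+\omega^mW^*)\qquad(m=0,1,2)$$
are sums of tensor products of copies of $r$ and $1-r$. So they are real and
symmetric, with constant diagonals. Take $n$ so large that all entries of
$e_m-\frac13 1$ have modulus at most $\delta^2/12$. Then (i) holds.

For (ii), let $\chi$ be the diagonal projection corresponding to
$I=\{k:\norm{F_k}>\delta/2\}$ and put $R=-3e_m\chi$. Since
$\sum_{k\in I}\norm{F_k}\leq2/\delta$, each coordinate of
$F+RF=(1-\chi)F-3(e_m-\frac13 1)\chi F$ has norm at most
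$\delta/2+(\delta^2/4)(2/\delta)=\delta$.
\end{proof}

\begin{example}\label{exmain}
As in \cite[Example 3.7]{M2}, where the idea is attributed to \cite{KW}, we
make a module smaller at infinity. Fix $\delta$ and the data of Lemma
\ref{lsplit}. For each $n\in\bn$ let $\tau_n$ be a normal tracial state on $B$,
with GNS module $\k_n$ and trace vector $\Omega_n$. Let $\xi_n$ and $\eta_n$ be
unit vectors in normal Hilbert modules $\h_n$ over $A$ and $\l_n$ over $C$.

Let $\mathcal{T}_n$ be the set of $B$-module maps $t=(t_k):\k_n\to\k_n^N$ with
$\norm{t}\leq4/\delta$ and $\max_k\norm{t_k\Omega_n}\leq1$. Let $X_n$ be the
space of compact operators $x:\k_n^N\to\h_n$, with the norm
$$\norm{x}=\sup\{\opn{xt}:t\in\mathcal{T}_n\}.$$
The embedding $x\mapsto\oplus_txt$ shows that $X_n\in\NRM{A}{B}$, and
$N^{-1/2}\opn{x}\leq\norm{x}\leq(4/\delta)\opn{x}$. Since $\Omega_n$ is a trace
vector for the commutant of $B$, we have
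$\norm{t_k^*\Omega_n}=\norm{t_k\Omega_n}$, and so
\begin{equation}\label{gen}
\norm{\xi_n(u_k\otimes\Omega_n)^*}\leq1.
\end{equation}
We claim that
\begin{equation}\label{small}
\opn{x}\leq\delta\norm{x}\quad\mbox{if}\ x\in X_n\ \mbox{and}\ xe_1=0.
\end{equation}
Indeed, let $\zeta=x^*\xi$ for a unit vector $\xi$, so that $e_1\zeta=0$. All
normal states of $B$ acting on $\k_n$ are vector states. Hence there is a
partial isometry $v:\k_n\to\k_n^N$ that commutes with $B$ and has $\zeta$ in
its range. Apply Lemma \ref{lsplit}(ii) to $F=v\Omega_n$ and $m=1$. Then
$t=\delta^{-1}(1+R)v\in\mathcal{T}_n$ and $R^*\zeta=0$, so
$\norm{x}\geq\norm{t^*\zeta}=\delta^{-1}\norm{\zeta}$. This proves
(\ref{small}).

Let $Y_n$ be the space of compact operators $\l_n\to\k_n^N$ with the operator
norm. Using $\ell_\infty$-direct sums, define the normal bimodules
$$X=\{x\in\oplus_nX_n:\lim_n\norm{x_ne_1}=0\},\qquad Y=\oplus_nY_n.$$
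Fix a free ultrafilter $\mathcal{U}$ on $\bn$ and set
$\theta(x,y)=\lim_{\mathcal{U}}\inner{x_ny_n\eta_n}{\xi_n}$. Applying
(\ref{small}) to $x_n(1-e_1)$ gives $\limsup\opn{x_n}\leq\delta\norm{x}$ for
$x\in X$. Hence the balanced form $\theta$ satisfies
\begin{equation}\label{thbound}
|\sum_j\theta(a_jx_j,y_jc_j)|\leq
\delta\norm{\sum_ja_ja_j^*}^{1/2}\norm{\sum_jc_j^*c_j}^{1/2}
\end{equation}
for finite families $x_j$, $y_j$ in the unit balls of $X$ and $Y$. Put
$$x^k=(\xi_n(e_0u_k\otimes\Omega_n)^*)_n,\quad
y^k=((e_0u_k\otimes\Omega_n)\eta_n^*)_n,\quad
w=\frac1N\sum_kx^k\otimes_By^k.$$
Let $w_m$ be obtained from $w$ by replacing each $x^k_n$ with $n>m$ by $0$.
Finitely supported sequences belong to $X$ and $e_0=e_0^T=e_0^2$, so
$$w_m=\frac1N\sum_k(\xi_n(u_k\otimes\Omega_n)^*)_{n\leq m}\otimes_By^k.$$
From (\ref{gen}) and (\ref{thbound}) we conclude that
\begin{equation}\label{gap}
\gamma(w_m)\leq1\ \ (m\in\bn),\qquad\theta(w)=\alpha\geq\frac14,\qquad
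\gamma(w)\geq\frac1{4\delta}.
\end{equation}
\end{example}

\begin{proof}[Proof of Theorem \ref{tnormal}]
(i)$\Rightarrow$(ii). The algebra $P_B^\perp\bdu{B}$ is zero or properly
infinite, since a normal tracial state on it would give a singular tracial
state on $B$. Let $Z$ be the completion and $w\in X\otimes_BY$. If $F\in\du{Z}$
is contractive, then by Lemma \ref{ltensor} the form
$\theta(x,y)=F(P^\perp(x\otimes_By))$ satisfies $\theta_{x,y}(P_B)=0$. So
$|\theta(w)|\leq\Lambda(w)$ by Lemma \ref{linf}, and therefore
$\norm{P^\perp w}\leq\Lambda(w)$. By Remark \ref{mag} the contraction from $Z$
into the $\Lambda$-completion factors through $\nor{Z}$, hence
$\Lambda(w)\leq\norm{PwQ}$. Since $Z$ is quasicentral,
$w=PwQ+P^\perp wQ^\perp$. Thus
$$\norm{w}=\max\{\norm{PwQ},\norm{P^\perp wQ^\perp}\}=\norm{PwQ},$$
and $Z$ is normal.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). If (i) fails, there are mutually orthogonal central
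projections $z_n\in B$ and normal tracial states $\tau_n$ with $\tau_n(z_n)=1$.
The projections
\begin{equation}\label{qm}
q_m=1-\sum_{n>m}z_n
\end{equation}
increase to $1$. In Example \ref{exmain} take $A=C=B$, $\h_n=\l_n=\k_n$ and
$\delta<1/4$. For $x\in X$ the element $q_mx=xq_m$ is a finite sequence of
compact operators, so $Pq_mx=xq_mP$ by Example \ref{exqc}(ii). Since $Pq_m$
increases to $P$ in $\bdu{B}$, it follows that $Px=xP$. The same applies to
$Y$. As $q_mw=w_m$, (\ref{gap}) shows that ${_BX\pro_BY_B}$ is not normal.
\end{proof}

\section{Normal functionals on the projective tensor product}

{\em In this section $A=C=\bc$, so that $X$ is a normal right and $Y$ a normal
left $B$-module. They are not assumed to be quasicentral.}

Now $\gamma(w)$ is the supremum of $|\theta(w)|$ over all contractive balanced
forms $\theta$. Call such a form {\em normal} if all $\theta_{x,y}$ are normal
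on $B$, and let $\gamma^\sigma(w)$ be the supremum over the normal ones only.
For central modules this is the norm of \cite[Proposition 4.6(iii)]{M2}. By
Remark \ref{mag},
\begin{equation}\label{chain}
\Lambda\leq\gamma^\sigma\leq\gamma.
\end{equation}
Let $\kappa(B)\in[1,\infty]$ be the least constant such that
$\gamma\leq\kappa(B)\gamma^\sigma$ for all $X$ and $Y$. The corresponding
constant for the injective norm is always $1$, by Remark \ref{mag}.

\begin{theorem}\label{tkappa}
For every von Neumann algebra $B$,
$$\kappa(B)=\begin{cases}
1&\mbox{if $B$ is properly infinite or finite dimensional,}\\
\infty&\mbox{if $B$ has a singular tracial state,}\\
2&\mbox{in all other cases.}
\end{cases}$$
Moreover, $\gamma\leq\gamma^\sigma+\Lambda$ whenever $\kappa(B)$ is finite.
\end{theorem}

The main point is the following lower bound.

\begin{lemma}\label{ltwo}
If $B$ has a singular state $\rho$ and a normal tracial state $\tau$, then
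$\kappa(B)\geq2$.
\end{lemma}

\begin{proof}
Let $(p_i)$ be an increasing net of projections with supremum $1$ and
$\rho(p_i)=0$. Fix $\delta$ and the data of Lemma \ref{lsplit}. Let $E_m$ be
the range of $e_m$ and $f_1,\ldots,f_d$ a real orthonormal basis of $E_0$, so
that $d=\alpha N$. Form the algebraic direct sum
$$E=\bc g\oplus E_0\oplus\bigoplus_iE_1,$$
and write $[v]_i$ for the vector $v$ in the $i$-th copy of $E_1$. The free
right $B$-module $E\otimes B$ is generated by the set $S$ consisting of $g$ and
all elements
$$g_{ik}^\pm=gp_i\pm\alpha^{-1/2}(e_0u_k+[e_1u_k]_i).$$
Put $\norm{x}=\sup\norm{\phi(x)}$, where $\phi$ runs over the module maps from
$E\otimes B$ into conjugates of normal Hilbert $B$-modules such that
$\norm{\phi(s)}\leq1$ for all $s\in S$. The Hausdorff completion $X$ is a
normal representable module, and $S$ lies in its unit ball.

Each $x\in E\otimes B$ has the form $x=gb+\sum_jf_jx_j+x'$, where $b,x_j\in B$
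and $x'$ involves only the copies of $E_1$ with $i\leq i_0$, for some $i_0$. We
claim that
\begin{equation}\label{twosum}
\rho(bb^*)+\sum_j\tau(x_jx_j^*)\leq(1+4\delta^2)\norm{x}^2.
\end{equation}
Let $\xi$ be a unit vector in a normal Hilbert module with $p_{i_0}\xi=0$.
Define a module map $\phi_1$ by $\phi_1(g)=\xi^*$ and $\phi_1=0$ on the other
summands of $E$. Then $\phi_1$ is bounded by $1$ on $S$ and vanishes on
$g_{ik}^\pm$ for $i\leq i_0$. The supremum of
$\norm{\phi_1(x)}^2=\norm{b^*\xi}^2$ over all such $\xi$ is
$\norm{(1-p_{i_0})b}^2$, which is at least $\rho(bb^*)$.

Next put $s=(\sum_j\tau(x_jx_j^*))^{1/2}$. We define a map $\phi_2$ into the
right module $L^2(B,\tau)$, taking $\phi_2=0$ if $s=0$. Otherwise let
$T:E_0\to L^2(B,\tau)$ be given by $Tf_j=x_j^*/s$. Its Hilbert--Schmidt norm is
$1$, so Lemma \ref{lsplit}(ii) applies to $F_k=Te_0u_k$ with $m=1$. Let
$L:\bc^N\to L^2(B,\tau)$ be given by $Lu_k=(RF)_k$. Since $e_1$ is symmetric
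and $R=e_1R$, we also have $Le_1u_k=(RF)_k$. Now let $\phi_2$ be $0$ on $g$,
$T$ on $E_0$, $0$ on the copies of $E_1$ with $i\leq i_0$, and $L$ on all other
copies. Then $\norm{\phi_2(x)}\geq\tau(\sum_jx_j^*x_j)/s=s$ and
$$\norm{\phi_2(g_{ik}^\pm)}\leq\begin{cases}
\alpha^{-1/2}\norm{e_0u_k}=1&\mbox{if}\ i\leq i_0,\\
\alpha^{-1/2}\delta\leq2\delta&\mbox{otherwise.}
\end{cases}$$
So the Hilbert direct sum $\phi_1\oplus\phi_2$ is bounded by
$(1+4\delta^2)^{1/2}$ on $S$, and (\ref{twosum}) follows.

Construct a left module $Y$ symmetrically, with $E_2$ in place of $E_1$ and
with the generators $h$ and
$h_{ik}^\pm=p_ih\pm\alpha^{-1/2}(e_0u_k+[e_2u_k]_i)$. For
$y=b'h+\sum_jy_jf_j+y'$ the same argument bounds
$\rho(b'^*b')+\sum_j\tau(y_j^*y_j)$ by $(1+4\delta^2)\norm{y}^2$. Hence
$$\theta(x,y)=\rho(bb')+\sum_j\tau(x_jy_j)$$
defines a balanced form on $X\times Y$ of norm at most $1+4\delta^2$. Let
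$w_0=d^{-1}\sum_jf_j\otimes_Bf_j$ and $w=g\otimes_Bh+w_0$. Since $\theta(w)=2$,
we have $\gamma(w)\geq2/(1+4\delta^2)$.

On the other hand, the tensor $\sum_ke_lu_k\otimes e_mu_k$ has the matrix
$e_le_m$, which is $0$ for $l\ne m$. Therefore
$$\frac1{2N}\sum_k(g_{ik}^+\otimes_Bh_{ik}^++g_{ik}^-\otimes_Bh_{ik}^-)
=gp_i\otimes_Bh+w_0,$$
and so $\gamma(gp_i\otimes_Bh+w_0)\leq1$ for each $i$. A normal contractive
form $\theta'$ satisfies $\theta'(w)=\lim_i\theta'(gp_i\otimes_Bh+w_0)$, hence
$\gamma^\sigma(w)\leq1$. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tkappa}]
If $B$ is finite dimensional, all forms are normal. If $B$ is properly
infinite, Lemma \ref{linf} with $z=1$ gives $\gamma=\Lambda$, and
(\ref{chain}) applies.

If $B$ has a singular tracial state, use Example \ref{exmain} with
$\h_n=\l_n=\bc$ and with $\tau_n$ and $q_m$ as in (\ref{qm}). Then
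$w_m=N^{-1}\sum_kx^kq_m\otimes_By^k$, so $\theta'(w)=\lim_m\theta'(w_m)$ for
every normal form $\theta'$. By (\ref{gap}), $\gamma^\sigma(w)\leq1$ and
$\gamma(w)\geq1/(4\delta)$. Thus $\kappa(B)=\infty$.

Finally, suppose that $B$ has no singular tracial state, so that
$P_B^\perp\bdu{B}$ is zero or properly infinite. A contractive balanced form
$\theta$ is the sum of the balanced forms $(x,y)\mapsto\theta_{x,y}(P_B)$ and
$(x,y)\mapsto\theta_{x,y}(P_B^\perp)$. Both are contractive, since $P_B$ and
$P_B^\perp$ are weak* limits of contractions from $B$. The first is normal, and
the second is dominated by $\Lambda$ by Lemma \ref{linf}. Hence
$\gamma\leq\gamma^\sigma+\Lambda\leq2\gamma^\sigma$. If $B$ is neither properly
infinite nor finite dimensional, Lemma \ref{ltwo} shows that the constant $2$
is optimal.
\end{proof}

\section{The normal projective tensor product}

{\em In this section $A$ and $C$ are again arbitrary, and $\h$ and $\l$ are
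normal Hilbert modules over $A$ and $C$.}

Let $S$ be a subset of the unit ball of $\blh$. An {\em $S$-series} is a sum
$\sum_ja_js_jc_j$, over any index set, where $s_j\in S$, $a_j\in A$,
$c_j\in C$, and the {\em size}
$$\norm{\sum_ja_ja_j^*}^{1/2}\norm{\sum_jc_j^*c_j}^{1/2}$$
is finite. Being a product of a row, a diagonal matrix and a column, such a
series converges weak*, and the norm of its sum is at most its size. In
(\ref{series}) the bimodule $X\npro_BY=\nor{({_AX\pro_BY_C})}$ is embedded
isometrically into some $\blh$. The results below hold for every such
embedding.

\begin{lemma}\label{lcont}
Let $s$ be the sum of an $S$-series and $s_I$ its finite partial sums. Then
$Ps_I\to Ps$ and $s_IQ\to sQ$ weak* in $\bdu{\blh}$. Consequently
$F(s_I)\to F(s)$ for each bounded left or right normal functional $F$ on a
closed subbimodule containing $S$ and $s$.
\end{lemma}

\begin{proof}
We have $(s-s_I)(s-s_I)^*\leq\norm{\sum_jc_j^*c_j}\sum_{j\notin I}a_ja_j^*$,
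and $P\sum_{j\notin I}a_ja_j^*$ decreases to $0$ in $\bdu{A}$. Hence
$P(s-s_I)\to0$. The other limit is symmetric. For the last assertion use
$F=F(P\,\cdot)$ or $F=F(\cdot\,Q)$.
\end{proof}

\begin{theorem}\label{tall}
The following conditions are equivalent, where $X$ and $Y$ range over
$\NRM{A}{B}$ and $\NRM{B}{C}$.

(i) $B$ is properly infinite, or both $A$ and $C$ are finite dimensional.

(ii) ${_AX\pro_BY_C}$ is always normal.

(iii) Formula (\ref{series}) always holds on $X\npro_BY$.

(iv) There is a constant $M$ such that the right side of (\ref{series}) is at
most $M\nu(w)$ for all $X$, $Y$ and $w\in X\otimes_BY$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If $B$ is properly infinite, then $\gamma=\Lambda$ by
Lemma \ref{linf}, and Remark \ref{mag} applies. Over finite dimensional
algebras all Hilbert modules are normal.

(ii)$\Rightarrow$(iii). Now $\nu=\gamma$. Given $\varepsilon>0$, each $w$ in
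the completion is a sum of elements $w_n\in X\otimes_BY$ with
$\sum\gamma(w_n)<\gamma(w)+\varepsilon$. Expand each $w_n$ by (\ref{gamma}),
scaling the coefficients so that $\norm{\sum a_ja_j^*}=\norm{\sum c_j^*c_j}$.

(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Suppose that (i) fails. Then $B$ has a normal tracial
state $\tau$. Passing to adjoints if necessary, we may assume that $A$ contains
a sequence of nonzero orthogonal projections $r_n$ with sum $1$. In Example
\ref{exmain} take $\tau_n=\tau$, choose $\xi_n\in r_n\h_n$, and let the
sequences $\l_n$ and $\eta_n=\eta$ be constant. Then $(r_1+\cdots+r_m)w=w_m$,
so $\nu(w)\leq1$ by (\ref{gap}).

The map $x\otimes_By\mapsto(x_ny_n)_n$ is a bounded bimodule map from
${_AX\pro_BY_C}$ into the normal bimodule $\oplus_n\B(\l_n,\h_n)$. Hence
$\theta$ induces a bounded functional on $X\npro_BY$. This functional is right
normal, because $|\theta(zc)|\leq K\nu(z)\norm{c\eta}$ for a constant $K$. By
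Lemma \ref{lcont} and (\ref{thbound}), each series for $w$ in (\ref{series})
has size at least $\theta(w)/\delta\geq1/(4\delta)$. Since $\delta$ is
arbitrary, (iv) fails.
\end{proof}

We turn to the positive result. Let $Z\in\RM{A}{C}$ and
$\nor{Z}\subseteq\blh$. Denote by $\tilde{Z}$ the set of all $w\in\blh$ that
are annihilated by every binormal functional on $\blh$ vanishing on $\nor{Z}$.
This is the closure of $\nor{Z}$ in the $A,C$-topology, that is, the smallest
strong bimodule containing $\nor{Z}$ (see \cite[Section 2]{M1}). Fix a subset
$S$ of the unit ball of $Z$, and suppose that the convex set
$$K=\{\sum_{j=1}^na_js_jc_j:\ n\in\bn,\ s_j\in S,\ \sum a_ja_j^*\leq1,\
\sum c_j^*c_j\leq1\}$$
is dense in that ball.

\begin{theorem}\label{tseries}
Suppose that $Z$ is quasicentral. An operator $w\in\blh$ is the sum of an
$\iota(S)$-series if and only if $w$ is quasicentral and belongs to
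$\tilde{Z}$. In this case $\norm{w}$ is the infimum of the sizes of all such
series.
\end{theorem}

Let $V$ be the space of quasicentral elements of $\tilde{Z}$. The following
lemma adapts Arveson's construction of quasicentral approximate units
\cite{Ar}, which also explains our terminology.

\begin{lemma}\label{lapprox}
Let $w\in V$, $\norm{w}\leq1$ and $\delta>0$, and let $\rho$ and $\sigma$ be
normal positive functionals on $A$ and $C$. There exist $z\in K$ and positive
contractions $e\in A$, $f\in C$ with $\sigma$-finite supports such that
$\rho(1-e)$, $\sigma(1-f)$, $\norm{ew-wf}$ and
$$\norm{w-e^{1/2}\iota(z)f^{1/2}-(1-e)^{1/2}w(1-f)^{1/2}}$$
are all less than $\delta$.
\end{lemma}

\begin{proof}
We first show that $Pw=PwQ$ lies in the weak* closure of $\iota(K)$ in
$\bdu{\blh}$. By the bipolar theorem it suffices to prove that $|F(PwQ)|\leq1$
if $F\in\du{\blh}$ and $\norm{F\circ\iota}\leq1$. Put $F_0=F(P\cdot Q)$. For
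$z\in Z$ we have $|F_0(\iota(z))|\leq\norm{PzQ}=\norm{\iota(z)}$. So
$F_0|\nor{Z}$ has a contractive extension $F_1$ to $\blh$. The binormal
functionals $F_0$ and $F_1(P\cdot Q)$ agree on $\nor{Z}$, hence at $w$. Thus
$|F_0(w)|\leq1$, as required.

The elements of $A$ with $\sigma$-finite support form a norm closed, weak*
dense ideal $J$. No nonzero normal functional annihilates $J$, so
$P\in\bdu{J}$. Hence $P$ is a weak* limit of positive contractions $a\in J$.
Similarly $Q$ is a weak* limit of positive contractions $c\in C$ with
$\sigma$-finite supports. As $a$ and $c$ range over these contractions and $z$
over $K$, the quadruples
$$(aw-wc,\ aw-\iota(z),\ \rho(1-a),\ \sigma(1-c))$$
form a convex subset of a Banach space. Since $Pw=wQ$, the first paragraph
shows that $0$ is in its weak closure, and so in its norm closure. Thus for any
$\varepsilon>0$ we can make all four entries smaller than $\varepsilon$ in
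norm.

Assume $\delta<1$. Put $h(t)=\max\{0,1-2(1-t)/\delta\}$, $e=h(a)$ and $f=h(c)$.
These have $\sigma$-finite supports, and $\rho(1-e)$ and $\sigma(1-f)$ are at
most $2\varepsilon/\delta$. Since $\norm{e^{1/2}(1-a)}\leq\delta/2$, we also
have $\norm{e^{1/2}(w-\iota(z))}\leq\delta/2+\varepsilon$. By polynomial
approximation, $\norm{k(a)w-wk(c)}\to0$ as $\varepsilon\to0$ for each
continuous function $k$ on $[0,1]$. Taking $k=h$, $h^{1/2}$ and $(1-h)^{1/2}$,
we see that both $ew-wf$ and $w-e^{1/2}wf^{1/2}-(1-e)^{1/2}w(1-f)^{1/2}$ tend
to $0$. So any sufficiently small $\varepsilon$ will do.
\end{proof}

\begin{lemma}\label{lsigma}
For each $w\in V$ there are orthogonal families of $\sigma$-finite projections
$p_i\in A$ and $q_i\in C$ such that $w=\sum_ip_iwq_i$.
\end{lemma}

\begin{proof}
Assume $\norm{w}\leq1$. For a projection $p\in A$ let $r(p)$ be the least
projection $q\in C$ with $pw=pwq$. Define $l(q)\in A$ symmetrically. If $p$ is
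$\sigma$-finite, it is the support of a normal positive functional $\rho$.
Lemma \ref{lapprox} then gives $e_n$ and $f_n$ with $\rho(1-e_n)\to0$ and
$\norm{e_nw-wf_n}\to0$. The supremum $q$ of the supports of the $f_n$ is
$\sigma$-finite, $\norm{e_nw(1-q)}\to0$, and $pe_n\to p$ weakly. Hence
$pw(1-q)=0$, so $r(p)$ is $\sigma$-finite. Similarly $l$ preserves
$\sigma$-finiteness.

Choose a maximal family of pairs $(p_i,q_i)$ of $\sigma$-finite projections
such that $p_iw=wq_i$, the $p_i$ are nonzero and mutually orthogonal, and the
$q_i$ are mutually orthogonal. Then $p'=1-\sum p_i$ and $q'=1-\sum q_i$ satisfy
$p'w=wq'$. Thus $r(p)\leq q'$ for $p\leq p'$, and $l(q)\leq p'$ for
$q\leq q'$. If $p'\ne0$, take a nonzero $\sigma$-finite $p^{(1)}\leq p'$ and
put $q^{(n)}=r(p^{(n)})$, $p^{(n+1)}=p^{(n)}\vee l(q^{(n)})$. The suprema
$p\leq p'$ and $q\leq q'$ of these sequences are $\sigma$-finite and satisfy
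$pw=pwq=wq$. This contradicts maximality. So $p'=0$ and
$w=\sum p_iw=\sum p_iwq_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tseries}]
The partial sums of an $\iota(S)$-series are quasicentral elements of
$\nor{Z}$. By Lemma \ref{lcont} its sum therefore belongs to $V$.

Conversely, let $w\in V$, $\norm{w}\leq1$ and $0<\varepsilon<1$. Fix one pair
$(p,q)=(p_i,q_i)$ from Lemma \ref{lsigma}, and a normal positive functional
$\rho$ with support $p$. Put $u_0=p$ and $v_0=q$. Given the contractions
$u_{n-1}\in pA$ and $v_{n-1}\in Cq$, apply Lemma \ref{lapprox} to $w$, the
functional $\rho(u_{n-1}\cdot u_{n-1}^*)$ and $\delta=2^{-n}\varepsilon$. With
the resulting $e_n$, $f_n$ and $z_n$, set
$$a_n=u_{n-1}e_n^{1/2},\quad u_n=u_{n-1}(1-e_n)^{1/2},\quad
c_n=f_n^{1/2}v_{n-1},\quad v_n=(1-f_n)^{1/2}v_{n-1}.$$
By induction,
$$\sum_{k\leq n}a_ka_k^*+u_nu_n^*=p,\qquad\sum_{k\leq n}c_k^*c_k+v_n^*v_n=q,$$
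$$\norm{pwq-\sum_{k\leq n}a_k\iota(z_k)c_k-u_nwv_n}\leq\varepsilon.$$
Since $\rho(u_nu_n^*)<2^{-n}\varepsilon$, the decreasing sequence $u_nu_n^*$ in
$pAp$ tends to $0$. So $u_nwv_n\to0$ weakly. Expanding each $z_k\in K$, we get
an $\iota(S)$-series with $\sum a_ja_j^*\leq p$ and $\sum c_j^*c_j\leq q$ whose
sum is within $\varepsilon$ of $pwq$.

Do this for every $i$. The errors lie in the corners $p_i\blh q_i$, and both
families of projections are orthogonal. Hence these series together form an
$\iota(S)$-series with $\sum a_ja_j^*\leq1$ and $\sum c_j^*c_j\leq1$, whose sum
$s_0$ satisfies $\norm{w-s_0}\leq\varepsilon$. Since $s_0\in V$, the argument
can be repeated with $(w-s_0)/\varepsilon$, and so on. This gives
$w=\sum_{n\geq0}\varepsilon^ns_n$. Multiplying the coefficients of the $n$-th
series on both sides by $\varepsilon^{n/2}$, we obtain an $\iota(S)$-series for
$w$ of size at most $(1-\varepsilon)^{-1}$.
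\end{proof}

\begin{corollary}\label{cseries}
If $X\in\RM{A}{B}$ and $Y\in\RM{B}{C}$ are quasicentral, then (\ref{series})
holds for every $w\in X\npro_BY$. More generally, the operator norm of each
quasicentral element of the smallest strong bimodule containing $X\npro_BY$ is
given by this formula.
\end{corollary}

\begin{proof}
The bimodule $Z={_AX\pro_BY_C}$ is quasicentral by Lemma \ref{ltensor}. By
(\ref{gamma}) we may take
$S=\{x\otimes_By:\norm{x}\leq1,\ \norm{y}\leq1\}$.
\end{proof}

\begin{remark}
Suppose that $A=B=C$ is Abelian and that $X$ and $Y$ are central. Then
$\tilde{Z}$ is central, since it lies in the weak* closure of $\nor{Z}$.
Moreover, $a_j(x_j\otimes_By_j)c_j=|a_jc_j|(u_jx_j\otimes_By_j)$ for unitaries
$u_j$, and $\norm{\sum|a_jc_j|}$ is at most the size of the series. So
Corollary \ref{cseries} contains \cite[Theorem 4.8]{M2}.

In general $V\ne\tilde{Z}$. Let $A=C=\B(\ell_2)$ act on $\l=\ell_2$ and on the
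first factor of $\h=\ell_2\otimes\ell_2$, and let $Z$ consist of the compact
operators. For a unit vector $\xi$ the isometry $w\eta=\xi\otimes\eta$ belongs
to $\tilde{Z}$, but $Pw=w\ne wQ$.
\end{remark}

Our last result shows that the hypothesis of Theorem \ref{tseries} is the
weakest possible among those that do not depend on the choice of an equivalent
norm.

\begin{proposition}
Suppose that $A$ and $C$ have separable preduals and let $Z\in\NRM{A}{C}$. Then
$Z$ is quasicentral if and only if, for each equivalent representable norm on
$Z$, with unit ball $S$ and canonical map $\iota$ into the corresponding normal
part, $\norm{\iota(w)}$ is the infimum of the sizes of $\iota(S)$-series with
sum $\iota(w)$ for all $w\in Z$.
\end{proposition}

\begin{proof}
Quasicentrality is preserved by equivalent norms, so one direction is Theorem
\ref{tseries}. Suppose that $w\in Z\subseteq\blh$ is not quasicentral. By
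symmetry we may assume that $PwQ^\perp\ne0$. Let $\bdu{\B(\h\oplus\l)}$ act
faithfully and normally on a Hilbert space $\g$, and choose $\xi\in P\g$ with
$\xi^*wQ^\perp\ne0$. The $A$-module $[A\xi]$ is normal and cyclic, hence
separable. With $E$ the projection onto it, $\phi(z)=EzQ^\perp$ is a
contractive bimodule map and $\phi(w)\ne0$. For $M>0$ consider the equivalent
representable norm
$$\norm{z}'=\max\{\norm{z},M\norm{\phi(z)}\}.$$

Given $z\in Z$, the range of $\phi(z)^*$ is a separable subspace of
$Q^\perp\g$. Choose a dense sequence $(\eta_k)$ in its unit ball. The
functional $c\mapsto\sum_k2^{-k}\inner{c\eta_k}{\eta_k}$ is singular, so it
annihilates projections $q_i\in C$ increasing to $1$. Then $\phi(zq_i)=0$ and
$\norm{zq_i}'\leq\norm{z}$. It follows that the normal part of
$(Z,\norm{\cdot}')$ is $Z$ with its original norm.

The vector functionals of $\phi$ are bounded and left normal on $Z$. By Lemma
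\ref{lcont}, each $S$-series with sum $w$ therefore has size at least
$M\norm{\phi(w)}$. For large $M$ this exceeds $\norm{w}$.
\end{proof}

\end{document}
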